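\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,bbm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}

\renewcommand{\t}{\mathbbm{1}}
\renewcommand{\k}{\mathbbm{k}}
\newcommand{\tl}{\mathrm{TL}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}
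\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The homology of the centraliser algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Temperley-Lieb algebras centralise quantum $\mathfrak{sl}_2$ on the tensor powers of its standard module. We study the homology of the algebras $\End(V^{\otimes n})$ obtained in the same way from any semisimple algebraic group or quantum group, over any field, and any tilting module $V$ with a highest weight.

If the highest weight is regular, then the homology vanishes in a range of degrees that grows linearly with $n$. For an arbitrary highest weight, a condition on homology in degree zero implies homological stability in every degree, and this condition holds as soon as two Weyl modules are simple. Some condition is needed: stability fails for the exterior square of the standard module of $\mathrm{SL}_N$, $N\geqslant4$, in characteristic~$2$. We also find the degree of the first non-zero homology group, and evaluate it for the Temperley-Lieb algebras of higher rank.

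The stability proof needs no presentation of the algebras and no highly connected complex. It restores Shapiro's lemma by passing to the category of all tilting modules, and returns to the algebras by a noetherian induction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the homology of the algebras that centralise a semisimple algebraic group, or a quantum group, on the tensor powers of a representation. We prove a vanishing theorem and a stability theorem for these algebras in every Lie type, and we show that stability can fail.

An augmented algebra $A$ has a trivial module $\t$, and so it has homology $\Tor^A_\ast(\t,\t)$ and cohomology $\Ext_A^\ast(\t,\t)$. A sequence $A_0\to A_1\to\cdots$ of augmented algebras satisfies \emph{homological stability} if, for every $d$, the map
\[
\Tor_d^{A_{n-1}}(\t,\t)\longrightarrow\Tor_d^{A_n}(\t,\t)
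\]
is an isomorphism for all large $n$. Boyd and Hepworth \cite{BH} proved that the homology of the Temperley-Lieb algebra $\tl_n(a)$ vanishes in degrees $1\leqslant d\leqslant n-2$, and that this is sharp when $n$ is even and $a$ is not a unit. Sroka \cite{Sroka} showed that it vanishes in all positive degrees when $n$ is odd, and Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS} found a small model for it when $n$ is even. Stability is also known for Iwahori-Hecke algebras of type $A$ \cite{Hep}, for Brauer and partition algebras \cite{BHP1,BHP2}, and for several related families, see for example \cite{Boyde}.

These results treat one family at a time, using its diagrams or its presentation. Boyd and Hepworth ask which natural families of algebras are homologically stable, and what form a general theory could take when $A_n$ is not flat over $A_{n-1}$. We address both questions for a large class of algebras of which the Temperley-Lieb algebras are the first example. For most members of this class no usable presentation is known.

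\subsection{Centraliser algebras}

Let $\k$ be a field, let $q\in\k^\times$, and let $\Phi$ be a finite root system. Let $U$ be Lusztig's quantum group of type $\Phi$ over $\k$ with parameter $q$. When $q=1$, its modules are the representations of the simply connected algebraic group of type $\Phi$. We write $\Delta(\mu)$, $\nabla(\mu)$ and $T(\mu)$ for the Weyl module, the dual Weyl module and the indecomposable tilting module of highest weight~$\mu$.

Fix a dominant weight $\lambda$ and a tilting module $V$ such that every weight of $V$ is $\leqslant\lambda$ and $\dim V_\lambda=1$. For example, $V$ could be $T(\lambda)$, or a tensor product of indecomposable tilting modules. The \emph{centraliser algebras} are
\[
A_n=\End_U(V^{\otimes n}).
\]
The weight space of $V^{\otimes n}$ of weight $n\lambda$ is a line. The action on it is an augmentation $\varepsilon\colon A_n\to\k$, and this defines $\t$. The map $A_{n-1}\to A_n$ is $a\mapsto1_V\otimes a$; the alternative $a\otimes1_V$ is conjugate to it.

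For the standard module of $\mathfrak{sl}_2$ we obtain $\tl_n(q+q^{-1})$ with its usual trivial module. The $A_n$ are always cellular \cite{AST}, with cell modules the spaces of highest weight vectors
\[
W_n(\mu)=\Hom_U(\Delta(\mu),V^{\otimes n}).
\]
The \emph{depth} of a weight $\mu\leqslant n\lambda$ is the height $\hgt(n\lambda-\mu)$. Since we work over a field, cohomology is dual to homology, and we state our results for homology only.

\subsection{Homology of centraliser algebras}

A dominant weight is \emph{regular} if it pairs positively with every simple coroot. Our first result extends the vanishing phenomenon of \cite{BH} to all root systems, with no restriction on $\k$ or $q$.

\begin{abcthm}\label{thm-vanishing}
Suppose that $\lambda$ is regular. Then there is a constant $C$ such that $\Tor_d^{A_n}(\t,\t)=0$ for $1\leqslant d\leqslant n/C$.
\end{abcthm}

This covers every non-trivial $T(\lambda)$ for $\mathfrak{sl}_2$, and in each type it covers the Steinberg modules and the tensor product of the fundamental tilting modules.

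When $\lambda$ is not regular the stable homology can be non-zero. Our second result reduces stability in all degrees to a statement about degree zero.

\begin{abcthm}\label{thm-stability}
Suppose that there is an $r$ such that $\Tor_0^{A_n}(\t,W_n(\mu))=0$ for every $n$ and every dominant $\mu\leqslant n\lambda$ of depth greater than $r$. Then the algebras $A_n$ satisfy homological stability.
\end{abcthm}

The hypothesis says that cell modules far from the trivial one have no trivial quotient. It often follows from a check on $V\otimes V$ alone.

\begin{abcthm}\label{thm-simple}
Suppose that $V=\Delta(\lambda)$, and that $\Delta(\lambda)$ and $\Delta(2\lambda)$ are simple. Then the hypothesis of Theorem~\ref{thm-stability} holds with $r=0$, and so the algebras $A_n$ satisfy homological stability.
\end{abcthm}

Let $\ell$ be the least positive integer with $1+q^2+\cdots+q^{2\ell-2}=0$, or $\infty$ if there is none. For any given $\Phi$ and $\lambda$, Theorem~\ref{thm-simple} applies to $T(\lambda)$ for all but finitely many values of $\ell$. It also applies when $\ell$ is small compared with the rank, for example to the standard modules of $\mathrm{SL}_N$ and $\mathrm{Sp}_{2N}$ in every odd characteristic.

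One might now expect all centraliser algebras to be stable. They are not.

\begin{abcthm}\label{thm-failure}
Let $\k$ have characteristic $2$, let $N\geqslant4$, and let $V=\Lambda^2(\k^N)$, regarded as a module for $\mathrm{SL}_N$. Then $\Tor_1^{A_{n-1}}(\t,\t)\to\Tor_1^{A_n}(\t,\t)$ is not surjective for any $n\geqslant2$.
\end{abcthm}

When $N=4$, this $V$ is the standard module of $\mathrm{SO}_6$. The result is reminiscent of the theorem of Domokos and Frenkel \cite{DF} that orthogonal invariants in characteristic $2$ need generators of unbounded degree.

\subsection{Temperley-Lieb algebras of higher rank}

Write $\tl_n^N$ for the centraliser algebra of the standard module of quantum $\mathfrak{sl}_N$. It is the quotient of the Iwahori-Hecke algebra by the antisymmetriser on $N+1$ strands \cite{Har}. So it is the Temperley-Lieb algebra when $N=2$, and the whole Iwahori-Hecke algebra when $N\geqslant n$.

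\begin{abcthm}\label{thm-typeA}
Let $N\geqslant2$.
\begin{enumerate}[(a)]
\item If $N<\ell$, or if $N=\ell$ and $N\nmid n$, then the homology of $\tl_n^N$ vanishes in all positive degrees.
\item If $N=\ell$ and $n=mN>0$, then its first non-zero homology group in positive degree is in degree $2m(N-1)-1$.
\item If $N>\ell$ and $n>\ell$, then that group is in degree $2\ell-3$. If also $\ell\geqslant3$, then the $\tl_n^N$ satisfy homological stability, with non-zero stable homology in degree $2\ell-3$.
\end{enumerate}
\end{abcthm}

For $N=2$ this recovers, over a field, the vanishing and sharpness theorems of \cite{BH,Sroka}. Part (c) shows that the behaviour familiar from symmetric groups, and from Iwahori-Hecke algebras in characteristic zero \cite{BEM}, begins exactly at $N=\ell+1$.

\subsection{Tilting resolutions}

Theorems~\ref{thm-vanishing} and~\ref{thm-typeA} come from a general formula. The module $\nabla(n\lambda)$ has a minimal resolution by tilting modules. Let $\delta_n\in\{1,2,\ldots,\infty\}$ be the first degree in which this resolution has an indecomposable summand that is not a summand of $V^{\otimes n}$.

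\begin{abcthm}\label{thm-first}
The group $\Tor_d^{A_n}(\t,\t)$ vanishes for $0<d<2\delta_n-1$. If $\delta_n$ is finite, then it is non-zero for $d=2\delta_n-1$.
\end{abcthm}

The proof compares $A_n$ with the Ringel dual of a generalised Schur algebra. Cruz and Erdmann \cite{CE} study this comparison for Temperley-Lieb algebras, and the doubling of $\delta_n$ by duality is in the spirit of an argument of Mazorchuk and Ovsienko \cite{MO}. To deduce Theorem~\ref{thm-vanishing} we construct a tilting module $Y$ that \emph{absorbs} all others: after tensoring with enough copies of $Y$, any tilting module with suitably bounded weights becomes a summand of a sum of copies of a power of $V$.

\subsection{Shapiro's lemma and noetherianity}

Shapiro's lemma fails for the $A_n$, as it does in \cite{BH}. It does hold if the powers of $V$ are replaced by all tilting modules, because tensor products preserve good filtrations. In this larger setting the trivial modules form an algebra, and we prove that it is noetherian by a Gr\"obner argument in the style of Sam and Snowden \cite{SS}.

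The bar complexes of the $A_n$ form a differential graded algebra in the larger setting. We show by induction that each of its homology objects is finitely generated. Finiteness below degree $d$ allows us to resolve the augmentation ideal with finitely many cells up to degree $d$, and the braiding turns this into finiteness in degree $d$. The hypothesis of Theorem~\ref{thm-stability} is exactly what is needed to start the induction. Noetherianity has been used to prove stability for groups in \cite{CEFN,PS}, and the use of cell attachments follows the philosophy of Galatius, Kupers and Randal-Williams \cite{GKRW}.

\subsection{Discussion: Ranges and stable homology}

The noetherian argument gives no explicit stable range, and we have not tried to optimise the constant in Theorem~\ref{thm-vanishing}.

\begin{question*}
Is the stable range in Theorem~\ref{thm-simple} linear?
\end{question*}

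Our only counterexamples to stability are in positive characteristic.

\begin{question*}
Does the hypothesis of Theorem~\ref{thm-stability} always hold when $\k$ has characteristic zero?
\end{question*}

Finally, Theorem~\ref{thm-typeA} leaves two matters open.

\begin{question*}
Are the $\tl_n^N$ stable when $N>\ell=2$? What is their full stable homology when $N>\ell\geqslant3$?
\end{question*}

\subsection{Outline}

Section~\ref{sec-tilting} collects the facts we need about tilting modules. Section~\ref{sec-resolutions} proves Theorem~\ref{thm-first}, and Section~\ref{sec-vanishing} uses it to prove Theorem~\ref{thm-vanishing}. Theorem~\ref{thm-stability} is proved in Section~\ref{sec-stability} and Theorem~\ref{thm-simple} in Section~\ref{sec-quadratic}. Section~\ref{sec-typeA} treats the algebras $\tl_n^N$, and Section~\ref{sec-failure} proves Theorem~\ref{thm-failure}.

\section{Tilting modules}\label{sec-tilting}

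In this section we recall the standard theory of tilting modules and set up the categories in which we will work. Homology commutes with extension of the ground field, so we assume from now on that $\k$ is algebraically closed. We write $V^n$ for $V^{\otimes n}$, and $\add V^n$ for the class of summands of finite sums of copies of $V^n$. The weight lattice is $P$, and $\rho$ is the sum of the fundamental weights.

\subsection{Good filtrations}

All $U$-modules are finite-dimensional weight modules of type~$1$. A module is \emph{good} if it has a filtration with quotients of the form $\nabla(\mu)$, and it is \emph{tilting} if it also has a filtration with quotients of the form $\Delta(\mu)$. The following facts hold for all $\k$ and $q$. See \cite[Chapters E and H]{Jan} and \cite{AST} for accounts, \cite{RH,Kan} for Kempf vanishing and tensor products in this generality, \cite{Rin} for tilting resolutions, and \cite[Chapter 32]{Lus} for the braiding.

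\begin{enumerate}[(T1)]
\item The group $\Ext^i_U(\Delta(\mu),\nabla(\nu))$ is $\k$ if $i=0$ and $\mu=\nu$, and is zero otherwise. Maps $\Delta(\mu)\to M$ correspond to vectors in $M_\mu$ killed by all $E_i^{(r)}$ with $r>0$. Maps $M\to\nabla(\mu)$ correspond to functionals on $M_\mu$ that vanish on the images of all $F_i^{(r)}$ with $r>0$.

\item Tensor products of good modules are good, and so are cokernels of injections between good modules. If $M$ is good, then the quotients in a good filtration of $\nabla(\nu)\otimes M$ have the form $\nabla(\nu+\gamma)$ for weights $\gamma$ of $M$. If all weights of a good module $M$ are $\leqslant\mu$ and $\dim M_\mu=1$, then there is a surjection $M\to\nabla(\mu)$ with good kernel.

\item Tilting modules are closed under summands, tensor products and duals, and they are determined by their characters. If $\mu$ is a maximal weight of a tilting module $T$, then $T(\mu)$ is a summand of $T$.

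\item A good module $M$ whose weights are $\leqslant\nu$ has a \emph{tilting resolution}: an exact sequence $\cdots\to P_1\to P_0\to M\to0$ with good kernels, in which the $P_i$ are tilting modules with weights $\leqslant\nu$.

\item There is an exact contravariant duality $\tau$ that preserves characters, exchanges $\Delta(\mu)$ with $\nabla(\mu)$, and so fixes tilting modules up to isomorphism.

\item There is a braiding $c\colon M\otimes M'\to M'\otimes M$. For weight vectors $x$ and $x'$, the vector $c(x\otimes x')$ is a non-zero multiple of $x'\otimes x$ plus terms whose factor in $M'$ has weight strictly lower than that of $x'$.
\end{enumerate}

\subsection{Modules over the tilting category}

\begin{defn}[The category $\T_n$]
Let $\T_n$ be the category of tilting modules all of whose weights are $\leqslant n\lambda$. We call $n$ the \emph{level}. A \emph{$\T_n$-module} is a contravariant linear functor from $\T_n$ to finite-dimensional vector spaces. For a $U$-module $M$ we write $hM$ for the $\T_n$-module $\Hom_U(-,M)$.
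\end{defn}

There are finitely many indecomposable objects in $\T_n$, so $\T_n$-modules are the same as modules over a finite-dimensional algebra. The projective ones are the $hT$ with $T\in\T_n$. If $L_\mu$ denotes the simple head of $hT(\mu)$, then the multiplicity of $L_\mu$ in a $\T_n$-module $M$ is $\dim M(T(\mu))$.

By (T1), $h$ is exact on sequences of good modules. It therefore takes tilting resolutions to projective resolutions. In particular, every tilting resolution is the sum of a minimal one and a contractible complex. For a complex $C$ in $\T_n$ we write $\HH_i(C)$ for the $\T_n$-module $H_i(hC)$.

\begin{defn}[The module $S_n$ and the functor $\omega$]
Put $S_n=h\nabla(n\lambda)$. For a $\T_n$-module $M$, put $\omega(M)=\Hom(M,S_n)^*$.
\end{defn}

By (T1) we have $S_n(T)=(T_{n\lambda})^*$. So $S_n$ is the simple module $L_{n\lambda}$, and $S_n(V^n)$ is the trivial right $A_n$-module. The functor $\omega$ is right exact, with $\omega(hT)=T_{n\lambda}$, and its derived functors are $\LL_i\omega(M)=\Ext^i(M,S_n)^*$. Taking weight spaces in a tilting resolution shows that, for a good module $M$ with weights $\leqslant n\lambda$,
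\begin{equation}\label{eq-omega}
\omega(hM)=M_{n\lambda}\qquad\text{and}\qquad\LL_i\omega(hM)=0\quad\text{for }i>0.
\end{equation}

\section{Tilting resolutions}\label{sec-resolutions}

In this section we express the homology of $A_n$ in terms of $\T_n$-modules and prove Theorem~\ref{thm-first}.

\begin{defn}[Missing modules]
A $\T_n$-module $M$ is \emph{missing} if $M(V^n)=0$. For a good module $M$ with weights $\leqslant n\lambda$, let $\delta_n(M)$ be the least $i$ such that $\Ext^i(hM,L)\neq0$ for some missing simple module $L$, or $\infty$ if there is none.
\end{defn}

The module $L_\mu$ is missing exactly when $T(\mu)$ is not a summand of $V^n$. So $\delta_n(M)$ is the first degree in which the minimal tilting resolution of $M$ leaves $\add V^n$, and the number $\delta_n$ of the introduction is $\delta_n(\nabla(n\lambda))$. For an exact sequence $0\to M'\to M\to M''\to0$ of good modules, the long exact sequence gives
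\begin{equation}\label{eq-delta}
\begin{aligned}
\delta_n(M)&\geqslant\min\{\delta_n(M'),\delta_n(M'')\},\\
\delta_n(M'')&\geqslant\min\{\delta_n(M),\delta_n(M')+1\}.
\end{aligned}
\end{equation}

\begin{defn}[The complex $B_n$]
Let $B_n$ be the normalised bar complex $B(\t,A_n,V^n)$. Its term in degree $i$ is $(A_n/\k)^{\otimes i}\otimes V^n$, so it is a complex in $\add V^n$.
\end{defn}

The complex $\Hom_U(V^n,B_n)$ is the bar resolution of $\t$, and
\begin{equation}\label{eq-bar}
H_d(\omega\,hB_n)=\Tor_d^{A_n}(\t,\t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-first}]
Let $P_\bullet$ be a tilting resolution of $\nabla(n\lambda)$. The surjection $V^n\to\nabla(n\lambda)$ gives a map of complexes $hB_n\to S_n$, which lifts to a chain map $B_n\to P_\bullet$. Let $C$ be its cone. The chain map becomes a quasi-isomorphism on applying $\Hom_U(V^n,-)$, so every $\HH_i(C)$ is missing. By \eqref{eq-omega} and \eqref{eq-bar},
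\[
\Tor_d^{A_n}(\t,\t)\cong H_{d+1}(\omega\,hC)\qquad\text{for }d>0.
\]

A missing module $M$ vanishes on every term of $B_n$, so $\Ext^i(S_n,M)$ is the $i$-th cohomology of $\Hom(hC,M)$. If $hC$ is acyclic, then it is contractible, $\delta_n=\infty$, and we are done. Otherwise let $j$ be the lowest degree in which it has homology, and put $N=\HH_j(C)$. For missing $M$ we then have
\[
\Ext^i(S_n,M)=0\quad\text{for }i<j,\qquad\Ext^j(S_n,M)=\Hom(N,M).
\]
Taking $M$ to be a simple quotient of $N$ shows that $j=\delta_n$.

The rule $M^\circ(T)=M(\tau T)^*$ is an exact duality on $\T_n$-modules that fixes every simple module. Hence $\LL_i\omega(M)\cong\Ext^i(S_n,M^\circ)^*$, and for missing $M$ this vanishes when $i<j$. The spectral sequence
\[
\LL_s\omega(\HH_t(C))\Longrightarrow H_{s+t}(\omega\,hC)
\]
is therefore concentrated in the region $s,t\geqslant j$. Its target vanishes below degree $2j$, and in degree $2j$ it is $\Hom(N,N^\circ)^*$. This is non-zero, because any simple quotient of $N$ is a submodule of $N^\circ$.
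\end{proof}

\section{Vanishing}\label{sec-vanishing}

In this section $\lambda$ is regular, and we prove the following result from the introduction.

\begingroup
\renewcommand{\theabcthm}{\ref*{thm-vanishing}}
\begin{abcthm}
There is a constant $C$ such that $\Tor_d^{A_n}(\t,\t)=0$ for $1\leqslant d\leqslant n/C$.
\end{abcthm}
\endgroup

If $q$ is not a root of unity then all modules are semisimple and there is nothing to prove. So we assume that $q^2$ has finite order $o$.

\subsection{Summands of small depth}

\begin{lem}\label{lem-shallow}
If $\mu\leqslant n\lambda$ has depth at most $n/3$, then $\mu$ is dominant and $T(\mu)$ is a summand of $V^n$.
\end{lem}

\begin{proof}
The weight $\mu$ is a sum of copies of $\lambda$ and of weights $\nu=3\lambda-\alpha$ with $\alpha$ simple, all of which are dominant. By (T3) it is enough to show that $T(\nu)$ is a summand of $M=V^3$.

Since $\lambda$ is regular we have $V_{\lambda-\alpha}\neq0$, and so $\dim M_\nu\geqslant3$. The only weight of $M$ above $\nu$ is $3\lambda$, which has multiplicity one. So the highest weight vectors in $M_\nu$ have codimension at most $1$, and the images of the $F_i^{(r)}$ in $M_\nu$ span at most a line. Some highest weight vector lies outside this span. By (T1) there are then maps $\Delta(\nu)\to M\to\nabla(\nu)$ with non-zero composite, and they extend and lift to maps $T(\nu)\to M\to T(\nu)$. This composite is non-zero on the weight space of weight $\nu$, so it is an automorphism of the indecomposable module $T(\nu)$.
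\end{proof}

\subsection{Steinberg weights}

Let $p$ be the characteristic of $\k$. Let $s$ be a power of $p$, or any positive integer if $p=0$. For a root $\alpha$, put $d_\alpha=(\alpha,\alpha)/2$, let $o_\alpha$ be the order of $q^{2d_\alpha}$, and put $e_\alpha=so_\alpha$. Define
\[
P'=\{\nu\in P: e_\alpha\text{ divides }\langle\nu,\alpha^\vee\rangle\text{ for all }\alpha\in\Phi\},\qquad\Sigma=P'-\rho.
\]
The lattice $P'$ is stable under the Weyl group and satisfies $osP\subseteq P'\subseteq sP$. It contains $e_\alpha\alpha$, because $d_\beta\langle\alpha,\beta^\vee\rangle=d_\alpha\langle\beta,\alpha^\vee\rangle$. The next lemma is well known for algebraic groups \cite[II.10.5]{Jan}, and we include a proof that covers all $\k$ and $q$.

\begin{lem}\label{lem-blocks}
The dominant weights in $\Sigma$ form a union of blocks.
\end{lem}

\begin{proof}
Write $\chi(\nu)$ for the Weyl character, defined for all $\nu\in P$, and put $c_\alpha=\langle\nu+\rho,\alpha^\vee\rangle$. For dominant $\nu$, Jantzen's sum formula \cite[II.8.19]{Jan}, \cite{AK} says that
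\[
-\sum_{\alpha>0}\ \sum_{0<m<c_\alpha}\val_\alpha(m)\,\chi(\nu-m\alpha)
\]
is the character of a module with the same set of composition factors as the radical of $\Delta(\nu)$. Here $\val_\alpha(m)$ is a valuation of the quantum integer $[m]_\alpha$. It depends only on whether $o_\alpha$ divides $m$ and, when $p>0$, on the $p$-adic valuation of $m$. In particular $\val_\alpha(m)=\val_\alpha(m')$ if $m'\equiv\pm m\not\equiv0$ modulo $e_\alpha$.

Since $\chi(\nu-m\alpha)=-\chi(\nu-(c_\alpha-m)\alpha)$, we may discard the terms for which $\val_\alpha(m)=\val_\alpha(c_\alpha-m)$. Consider a remaining term. If $\nu\in\Sigma$ then $c_\alpha-m\equiv-m$, and if $\nu-m\alpha\in\Sigma$ then $c_\alpha-m\equiv m$. In either case $e_\alpha$ must divide $m$, and so both weights lie in $\Sigma$. By induction on $\nu$, the highest weight of a composition factor of $\Delta(\nu)$ lies in $\Sigma$ if and only if $\nu$ does. Two simple modules can have a non-split extension only if one is a composition factor of the Weyl module of the other, and the lemma follows.
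\end{proof}

\begin{lem}\label{lem-translate}
Let $\nu\in\Sigma$ be dominant, and let $T$ be a tilting module such that $T^*\otimes T$ has no non-zero weight in $P'$. If $T(\nu')$ is a summand of $T\otimes T(\nu)$, then $\nu'\geqslant\nu+\gamma$ for some weight $\gamma$ of $T$.
\end{lem}

\begin{proof}
Let $\pr$ be the projection to the blocks in $\Sigma$, and put $M=T^*\otimes T$. The character of $T(\nu)$ is a sum of characters $\chi(\nu_i)$ with $\nu_i\in\Sigma$. Brauer's formula gives $\chi(\nu_i)\ch M=\sum_\gamma\dim M_\gamma\,\chi(\nu_i+\gamma)$, and here $\nu_i+\gamma\in\Sigma$ only for $\gamma=0$. So by (T3), $\pr(M\otimes T(\nu))$ is a sum of copies of $T(\nu)$.

The same is then true of its summand $\pr(T^*\otimes T(\nu'))$. This summand is non-zero, since the inclusion $T(\nu')\to T\otimes T(\nu)$ is adjoint to a non-zero map $T^*\otimes T(\nu')\to T(\nu)$. Thus $\nu$ is a weight of $T^*\otimes T(\nu')$, which proves the claim.
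\end{proof}

\subsection{An absorbing module}

\begin{prop}\label{prop-absorb}
There are an integer $j\geqslant1$ and a module $Y\in\add V^j$ with $\dim Y_{j\lambda}=1$ such that
\[
T\otimes Y^{\otimes n}\in\add V^{n+jn}\qquad\text{for all }n\text{ and all }T\in\T_n.
\]
\end{prop}

\begin{proof}
The pairs $(n,\mu)$ with $\mu\leqslant n\lambda$ dominant form a monoid, which is finitely generated by Gordan's lemma. Its only element with $n=0$ is $(m_0,\mu_0)=(0,0)$. Choose generators $(m_i,\mu_i)$, $1\leqslant i\leqslant g$, with $m_i\geqslant1$. For $0\leqslant i\leqslant g$ put $T_i=T(\mu_i)\otimes T(\rho)$. Let $c$ be the largest value of $\hgt(m_i\lambda+\rho-\gamma)$, taken over all $i$ and all weights $\gamma$ of $T_i$.

Choose $s\geqslant3c$ so large that no $T_i^*\otimes T_i$ has a non-zero weight in $sP$, and put $j=os$. The weight $\nu=j\lambda-\rho$ lies in $\Sigma$, and it is dominant because $\lambda$ is regular. Define
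\[
Y=T(\rho)\otimes T(\nu).
\]
By Lemma~\ref{lem-translate}, every indecomposable summand of $T(\mu_i)\otimes Y=T_i\otimes T(\nu)$ has highest weight of depth at most $c$ at level $m_i+j$. So Lemma~\ref{lem-shallow} gives $T(\mu_i)\otimes Y\in\add V^{m_i+j}$. For $i=0$ this says that $Y\in\add V^j$.

Every indecomposable object of $\T_n$ is a summand of a tensor product of at most $n$ of the $T(\mu_i)$, with the $m_i$ summing to $n$. Pairing each factor with one copy of $Y$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-vanishing}}

Let $j$ and $Y$ be as in Proposition~\ref{prop-absorb}, and let $b$ be the largest depth of a weight of $Y$ at level $j$. We claim that if $\mu\leqslant n\lambda$ is dominant of depth $u$, if $t,d\geqslant0$, and if
\[
n+tj\geqslant(j+1)(j+2u+2bd),
\]
then $\delta_{n+tj}(\nabla(\mu)\otimes Y^{\otimes t})\geqslant d$. We use induction on $d$, and for fixed $d$ induction on $n$. The case $d=0$ is trivial.

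Suppose first that $n<j+2u$. The inequality then forces $t\geqslant n$. Take a tilting resolution of $\nabla(\mu)$ in $\T_n$ and tensor it with $Y^{\otimes t}$. The result is a tilting resolution by (T2), and all its terms lie in $\add V^{n+tj}$ by Proposition~\ref{prop-absorb}. So the claim holds.

Suppose next that $n\geqslant j+2u$. As $\lambda$ is regular, each simple coroot takes a value at least $n-j-2u$ on $\mu-j\lambda$. This weight is therefore dominant, and it has depth $u$ at level $n-j$. By (T2) there is an exact sequence
\[
0\longrightarrow M\longrightarrow\nabla(\mu-j\lambda)\otimes Y\longrightarrow\nabla(\mu)\longrightarrow0
\]
in which $M$ is filtered by modules $\nabla(\mu')$ with $\mu'$ of depth at most $u+b$ at level $n$. Tensor it with $Y^{\otimes t}$. The middle term has $\delta_{n+tj}\geqslant d$ by induction on $n$. The left-hand term has $\delta_{n+tj}\geqslant d-1$ by induction on $d$ and \eqref{eq-delta}. The claim follows from \eqref{eq-delta}.

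Taking $\mu=n\lambda$ and $t=0$, we find that $\delta_n\geqslant d+1$ whenever $d\geqslant1$ and $n\geqslant Cd$, where $C=(j+1)(j+4b)$. Theorem~\ref{thm-first} then gives $\Tor_d^{A_n}(\t,\t)=0$. \qed

\section{Homological stability}\label{sec-stability}

We return to an arbitrary weight $\lambda$. The aim of this section is the following.

\begingroup
\renewcommand{\theabcthm}{\ref*{thm-stability}}
\begin{abcthm}
Suppose that there is an $r$ such that $\t\otimes_{A_n}W_n(\mu)=0$ for every $n$ and every dominant $\mu\leqslant n\lambda$ of depth greater than $r$. Then the algebras $A_n$ satisfy homological stability.
\end{abcthm}
\endgroup

\subsection{Systems}

The tensor product $\T_a\times\T_b\to\T_{a+b}$ extends to a tensor product of modules that is right exact in each variable and satisfies $hT\otimes hT'=h(T\otimes T')$. A map $M\otimes M'\to M''$ is the same as a natural family of bilinear maps $M(Z)\times M'(Z')\to M''(Z\otimes Z')$. In this section we write $T$ for $hT$ when $T$ is an object of some $\T_m$. The following is our version of Shapiro's lemma.

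\begin{lem}\label{lem-shapiro}
Let $M$ be good with weights $\leqslant a\lambda$, and let $T\in\T_b$. Then $hM\otimes T=h(M\otimes T)$, and the higher derived functors of $-\otimes T$ vanish on $hM$.
\end{lem}

\begin{proof}
By (T2), tensoring a tilting resolution of $M$ with $T$ gives a tilting resolution of $M\otimes T$.
\end{proof}

We now consider sequences $M=(M_n)_{n\geqslant0}$ in which $M_n$ is a $\T_n$-module, with the graded tensor product. The sequence $S=(S_n)$ is an algebra, whose product is the tensor product of functionals on highest weight spaces. A non-zero functional $v^*$ on $V_\lambda$ gives a map $V\to S_1$, and this generates $S$ because each $S_n$ is simple.

\begin{defn}[Systems]
A \emph{system} is a sequence $M$ together with maps $V\otimes M_n\to M_{n+1}$. We write $\sigma\colon M_n(Z)\to M_{n+1}(V\otimes Z)$ for the resulting operators, and $VM\subseteq M$ for the image of these maps. A system is \emph{small} if it has a finite filtration by subsystems whose quotients are finitely generated left $S$-modules.
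\end{defn}

A system is finitely generated if and only if $M/VM$ vanishes at all large levels. A finitely generated $S$-module is a quotient of a finite sum of modules $S\otimes T$, and every subsystem of an $S$-module is an $S$-submodule.

Systems form an abelian category with enough projectives, and projective systems are projective at each level. So the derived functors of $-\otimes T$, which we write as $\LL_j(-\otimes T)$, take systems to systems. Similarly the $\LL_j\omega$ take systems to graded $\k[\sigma]$-modules. If $C$ is a non-negatively graded complex of systems that is projective at each level, then we have spectral sequences
\begin{align}
\LL_j(\HH_i(C)\otimes T)&\Longrightarrow\HH_{i+j}(C\otimes T),\label{eq-ss-tensor}\\
\LL_j\omega(\HH_i(C))&\Longrightarrow H_{i+j}(\omega C)\label{eq-ss-omega}
\end{align}
of systems and of $\k[\sigma]$-modules respectively.

\subsection{Noetherianity}

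\begin{prop}\label{prop-noetherian}
For $T\in\T_m$, every ascending chain of subsystems of $S\otimes T$ stabilises.
\end{prop}

\begin{proof}
Put $M=S\otimes T$, so that $M_n=h(\nabla((n-m)\lambda)\otimes T)$ by Lemma~\ref{lem-shapiro}. If $M_n(T(\mu))\neq0$, then (T1) and (T2) give $\mu\geqslant(n-m)\lambda+\gamma$ for some weight $\gamma$ of $T$. So the composition factors of the $M_n$ have the form $L_{n\lambda-\beta}$, for $\beta$ in a finite set that does not depend on $n$. Choose $m_0\geqslant m$ so large that $m_0\lambda-\beta$ is dominant for every $\beta$ that occurs, and put $Z=\bigoplus_\beta T(m_0\lambda-\beta)$.

For $n=m_0+s$, each $T(n\lambda-\beta)$ is a summand of $V^s\otimes Z$. Hence two nested submodules of $M_n$ are equal as soon as they agree on $V^s\otimes Z$. By duality and (T1),
\[
M_n(V^s\otimes Z)\cong\Hom_U(V^s\otimes Z\otimes T^*,\nabla((n-m)\lambda))
\]
is a space of functionals on the weight space of $V^s\otimes Z\otimes T^*$ of weight $(n-m)\lambda$.

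Choose weight bases of $V^*$ and of $(Z\otimes T^*)^*$, and call their elements letters. We include $v^*$ in the first basis and call it the letter $0$. Our functionals are then linear combinations of words $i_1\cdots i_sz$. Comparing weights shows that the number of non-zero letters $i_k$ in such a word is bounded independently of $s$.

The operator $\sigma$ puts a $0$ at the front of each word. Now follow $\sigma$ by precomposition with the braiding $V^t\otimes V\to V\otimes V^t$, where $0\leqslant t\leqslant s$. By (T6) only the leading term of the braiding is seen by $v^*$. So this operator inserts a $0$ after the $t$-th letter of each word, and multiplies the word by a non-zero scalar. Every subsystem is closed under these operators.

Order the words of each length lexicographically. Insertion at a fixed place preserves this order, so the set of leading words of a subsystem is closed under inserting zeros. A word is determined by its sequence of non-zero letters, for which there are finitely many choices, and by the lengths of the runs of zeros between them. By Dickson's lemma, ascending chains of insertion-closed sets of words therefore stabilise. Nested subspaces with the same leading words are equal, so our chain of subsystems stabilises at all levels $n\geqslant m_0$ simultaneously. The remaining levels have finite total length.
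\end{proof}

\begin{lem}\label{lem-small}
Small systems are finitely generated, and they are closed under subsystems, quotients and extensions. If $M$ is small, then so is $\LL_j(M\otimes T)$ for all $j$ and $T$, and $\LL_j\omega(M)$ is a finitely generated $\k[\sigma]$-module.
\end{lem}

\begin{proof}
The first sentence follows from Proposition~\ref{prop-noetherian}. For the second, long exact sequences reduce us to the case of a finitely generated $S$-module $M$. By the proposition again, $M$ has a resolution by finite sums of modules $S\otimes T'$. These are acyclic for $-\otimes T$ by Lemma~\ref{lem-shapiro} and for $\omega$ by \eqref{eq-omega}. They are sent to the small system $S\otimes(T'\otimes T)$ and to the finitely generated module $\k[\sigma]\otimes\omega(T')$ respectively.
\end{proof}

\subsection{The bar complex as an algebra}

The shuffle product and the maps $A_a\otimes A_b\to A_{a+b}$ give associative products $\mathrm m\colon B_a\otimes B_b\to B_{a+b}$. So $B=(B_n)$ is a differential graded algebra. The degree zero part of $B_1$ is $V$, and left multiplication by it makes any left dg $B$-module into a complex of systems. Under \eqref{eq-bar}, the operator $\sigma$ on $H_d(\omega B)$ is the stabilisation map.

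\begin{lem}\label{lem-commute}
For graded subobjects $I$ and $J$ of the algebra $\HH_\ast(B)$ we have $IJ=JI$.
\end{lem}

\begin{proof}
Put $n=a+b$, and consider the chain maps $\mathrm m$ and $\mathrm m\circ c$ from $B_a\otimes B_b$ to $B_n$. The functor $\Hom_U(V^n,-)$ is fully faithful on $\add V^n$. It takes the source to a complex of projective $A_n$-modules and the target to a resolution of $\t$. Homotopy classes of such maps are determined by their effect on $H_0$. In degree zero our two maps are the identity and an invertible element $c\in A_n$, so $\mathrm m\circ c$ is homotopic to $\varepsilon(c)\,\mathrm m$, with $\varepsilon(c)\neq0$. The lemma now follows from the naturality of the braiding.
\end{proof}

\subsection{Degree zero}

Put $E=\HH_0(B)$, so that $E_n(T)=\t\otimes_{A_n}\Hom_U(T,V^n)$. This algebra is generated by $V$, and it surjects onto $S$. Let $K$ be the kernel. Since $E_n(V^n)=\t$, each $K_n$ is missing, and in particular it has no composition factor $L_{n\lambda}$.

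\begin{prop}\label{prop-zero}
Under the hypothesis of Theorem~\ref{thm-stability}, the system $E$ is small.
\end{prop}

\begin{proof}
The $A_n$-module $\Hom_U(T(\mu),V^n)$ has a filtration with quotients $W_n(\mu')$, where $\mu'\leqslant\mu$. So the hypothesis gives $E_n(T(\mu))=0$ when $\mu$ has depth greater than $r$. Each $K_n$ is a quotient of an object of $\T_n$ whose weights all have depth at least $1$. Hence $(K^{r+1})_n$ is a quotient of an object whose weights all have depth at least $r+1$. Such an object has no non-zero maps to $E_n$, and so $K^{r+1}=0$.

Let $N$ be the kernel of the product $S\otimes V\to S$. It is finitely generated by Proposition~\ref{prop-noetherian}. Right multiplication induces a surjection of systems
\[
S\otimes V=(E/K)\otimes V\longrightarrow E_{>0}/KV
\]
under which $N$ maps onto $K/KV$. Thus $K/KV$ is finitely generated. But $KV=VK$ by Lemma~\ref{lem-commute}, so $V$ acts as zero on this system, and it must vanish at all large levels. It follows that $K=EK'$, where $K'$ is the part of $K$ in some finite range of levels.

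By Lemma~\ref{lem-commute} again, $K^i=E(K')^i$ is finitely generated. The powers of $K$ therefore form a finite filtration of $E$ whose quotients are finitely generated $S$-modules.
\end{proof}

\subsection{Higher degrees}

\begin{prop}\label{prop-higher}
If $\HH_0(B)$ is small, then $\HH_d(B)$ is small for every $d$.
\end{prop}

\begin{proof}
Let $d\geqslant1$, and assume that $\HH_i(B)$ is small for $i<d$. By \eqref{eq-ss-tensor} and Lemma~\ref{lem-small},
\begin{equation}\label{eq-known}
\HH_i(B\otimes V^m)\text{ is small for all }i<d\text{ and all }m.
\end{equation}
For a system $M$, let $\overline M$ be the sequence of right $A_n$-modules $M_n(V^n)$. If $M$ is small, then the subsystem generated by $\overline M$ is finitely generated. So in that case $\overline M$ is generated by finitely many elements under $\sigma$ and the actions of the $A_n$.

\emph{Step 1: attaching cells.} Let $C^0$ be the cone of the product $B\otimes V\to B_{>0}$, where $B_{>0}$ is the part of $B$ at positive levels. We construct left dg $B$-modules
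\[
B_{>0}\subseteq C^0\subseteq C^1\subseteq\cdots\subseteq C^d
\]
such that $\overline{\HH_j(C^i)}=0$ for $j\leqslant i$, and such that $C^i/C^{i-1}$ is a finite sum of shifted modules $B\otimes V^m[i+1]$. Note that $\overline{\HH_j(B_{>0})}$ vanishes for $j>0$, and is $\t$ at each positive level for $j=0$. In particular $\overline{\HH_0(C^0)}=0$.

Suppose that $1\leqslant i\leqslant d$ and that $C^{i-1}$ has been constructed. The quotient $C^{i-1}/B_{>0}$ is a finite extension of modules $B\otimes V^m[t]$ with $t\geqslant1$, so its $i$-th homology is small by \eqref{eq-known}. Hence the cokernel $Q$ of $\HH_i(B_{>0})\to\HH_i(C^{i-1})$ is small. Since $\overline Q=\overline{\HH_i(C^{i-1})}$, the latter has a finite set of generators. Represent them by cycles $V^m[i]\to C^{i-1}_m$, and extend these to a map of $B$-modules
\[
\textstyle\bigoplus B\otimes V^m[i]\longrightarrow C^{i-1}.
\]
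This map is surjective on $\overline{\HH_i}$, and we take $C^i$ to be its cone.

\emph{Step 2: $\HH_d(C^0)$ is small.} At level $n$ the complex $C^d$ lies in $\add V^n$. The corresponding complex of projective $A_n$-modules has no homology in degrees $\leqslant d$, so it is homotopy equivalent to a complex concentrated in degrees $>d$. Hence $\HH_d(C^d)=0$, and $\HH_d(C^0)$ is a quotient of $\HH_{d+1}(C^d/C^0)$. The module $C^d/C^0$ is a finite extension of modules $B\otimes V^m[t]$ with $t\geqslant2$, so this is small by \eqref{eq-known}.

\emph{Step 3: using the braiding.} Put $M=\HH_d(B)=\HH_d(B_{>0})$. Right multiplication by $V$ is the composite
\[
M\otimes V\longrightarrow\HH_d(B\otimes V)\longrightarrow M.
\]
The first map is an edge map of \eqref{eq-ss-tensor}. Its cokernel is filtered by subquotients of the $\LL_j(\HH_{d-j}(B)\otimes V)$ with $j\geqslant1$, and so it is small. The cokernel of the second map embeds in $\HH_d(C^0)$, so it is small as well. Therefore $M/MV$ is small.

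By Lemma~\ref{lem-commute} we have $MV=VM$. So $M/VM$ is a finitely generated system on which $V$ acts as zero, and it vanishes at all large levels. Thus $M$ is a finitely generated system. It is also a left $E$-module, so it is a quotient of a finite sum of modules $E\otimes T$. These are small by Lemma~\ref{lem-small}, and hence so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stability}]
By Propositions~\ref{prop-zero} and~\ref{prop-higher}, every $\HH_i(B)$ is small. By \eqref{eq-ss-omega} and Lemma~\ref{lem-small}, the graded $\k[\sigma]$-module
\[
H_d(\omega B)=\bigoplus_n\Tor_d^{A_n}(\t,\t)
\]
is finitely generated. On such a module, $\sigma$ is bijective in all large degrees.
\end{proof}

\begin{rem}
Small systems have composition factors of bounded depth, and $\t\otimes_{A_n}W_n(\mu)$ is a quotient of $\HH_0(B_n)(T(\mu))$. So the hypothesis of Theorem~\ref{thm-stability} is equivalent to the smallness of all the $\HH_d(B)$. In particular, once it holds in degree zero, its analogue for $\Tor_d^{A_n}(\t,\Hom_U(T(\mu),V^n))$ holds in every degree $d$, with a bound $r$ depending on $d$.
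\end{rem}

\section{Quadratic relations}\label{sec-quadratic}

In this section we prove Theorem~\ref{thm-simple}. The main point is that $\Delta(n\lambda)$ is cut out of $\Delta(\lambda)^{\otimes n}$ by quadratic conditions, in a way that is compatible with Weyl filtrations. Related statements for algebraic groups are proved by Frobenius splitting in \cite{IM}. We use canonical bases, as in \cite{Kan}.

We need the following facts about Lusztig's \emph{based modules} \cite[\S\S27.1, 27.3]{Lus}. They are defined over $\mathbb Z[v^{\pm1}]$, so they can be specialised to any $\k$ and $q$. Weyl modules are based, and there is an associative tensor product of based modules. A submodule is called based if it is spanned by a subset of the basis. Tensor products of based submodules are based submodules, quotients by based submodules are based, and every based module has a Weyl filtration. Finally, the highest weight vector of $\Delta(\lambda)^{\otimes n}$ generates a based submodule isomorphic to $\Delta(n\lambda)$.

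For $1\leqslant i<n$, put
\[
Z_i=\Delta(\lambda)^{\otimes(i-1)}\otimes\Delta(2\lambda)\otimes\Delta(\lambda)^{\otimes(n-i-1)}\subseteq\Delta(\lambda)^{\otimes n}.
\]

\begin{lem}\label{lem-quadratic}
Let $\mu\neq n\lambda$. Every map $\Delta(\lambda)^{\otimes n}\to\nabla(\mu)$ is a sum $f_1+\cdots+f_{n-1}$ of maps such that $f_i$ vanishes on $Z_i$.
\end{lem}

\begin{proof}
Put $M=\Delta(\lambda)^{\otimes n}$ and $Y_i=Z_1\cap\cdots\cap Z_i$, with $Y_0=M$. The $Z_i$ are based submodules, and so are all of their sums and intersections. In the exact sequence
\[
0\longrightarrow M/Y_i\longrightarrow M/Y_{i-1}\oplus M/Z_i\longrightarrow M/(Y_{i-1}+Z_i)\longrightarrow0
\]
the last term therefore has a Weyl filtration. By (T1), a map to $\nabla(\mu)$ that vanishes on $Y_i$ is the sum of one that vanishes on $Y_{i-1}$ and one that vanishes on $Z_i$. Every map $M\to\nabla(\mu)$ vanishes on $\Delta(n\lambda)$, so it remains to show that $Y_{n-1}=\Delta(n\lambda)$.

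Both sides are spanned by subsets of the basis that do not depend on $\k$ or $q$, so we may take $\k=\mathbb C$ and $q=1$. Here the statement is a theorem of Kostant. Indeed, a tensor in $Y_{n-1}$ is symmetric, so the split Casimir element acts by $(\lambda,\lambda)$ on each pair of its factors. The Casimir element then acts on it by the same scalar as on $\Delta(n\lambda)$, and this scalar occurs for no other dominant weight $\leqslant n\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
The simple module $\Delta(2\lambda)$ is tilting, so it is a summand of $V\otimes V$. Hence $Z_i$ is the kernel of an idempotent $e_i\in A_n$, and $\varepsilon(e_i)=0$ because $Z_i$ contains the highest weight vector. In Lemma~\ref{lem-quadratic} we have $f_i=f_ie_i$. So for $\mu\neq n\lambda$ the right $A_n$-module $\Hom_U(V^n,\nabla(\mu))$ has no trivial quotient. The duality $\tau$ induces an anti-automorphism of $A_n$ that preserves $\varepsilon$ and turns this module into $W_n(\mu)$. Thus Theorem~\ref{thm-stability} applies with $r=0$.
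\end{proof}

\section{The case of \texorpdfstring{$\mathfrak{sl}_N$}{sl(N)}}\label{sec-typeA}

In this section $V$ is the standard module of quantum $\mathfrak{sl}_N$. We compute $\delta_n$ and deduce Theorem~\ref{thm-typeA}.

The dominant weights $\leqslant n\lambda$ are the partitions $\nu$ of $n$ with at most $N$ rows, and $\nabla(n\lambda)$ is the quantum symmetric power. For a composition $w=(w_1,\ldots,w_k)$ of $n$ into positive parts, let $\Lambda^w$ be the tensor product of the quantum exterior powers $\Lambda^{w_i}V$. This is a tilting module. The quantum symmetric and exterior algebras are Koszul dual \cite{Pri}, so the cobar complex of the exterior coalgebra gives an exact sequence
\[
0\to C_{n-1}\to\cdots\to C_0\to\nabla(n\lambda)\to0,\qquad C_d=\bigoplus_{w\text{ with }n-d\text{ parts}}\Lambda^w.
\]
Working from the left and using (T2), we see that it is a tilting resolution.

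Let $L(\kappa)$ be the simple module for quantum $\mathrm{GL}_n$ whose highest weight is the partition $\kappa$ of $n$, and write $\nu'$ for the transpose of $\nu$. We use three facts from \cite[Chapters 3 and 4]{Don}.
\begin{enumerate}[(i)]
\item The multiplicity of $T(\nu)$ as a summand of $\Lambda^w$ is $\dim L(\nu')_w$.
\item The weight space $L(\kappa)_{(1^n)}$ is non-zero if and only if $\kappa$ is $\ell$-restricted, meaning that $\kappa_i-\kappa_{i+1}<\ell$ for all $i$.
\item If $\kappa=\kappa^0+\ell\kappa^1$ with $\kappa^0$ an $\ell$-restricted partition, then $L(\kappa)$ is the tensor product of $L(\kappa^0)$ with the Frobenius twist of the simple module of highest weight $\kappa^1$ for the classical group. The twist multiplies weights by $\ell$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-typeA}]
By (i) and (ii), $T(\nu)$ fails to be a summand of $V^n$ exactly when $\nu'$ is not $\ell$-restricted. Since $\nu'_1\leqslant N$, this never happens in case (a), and there $\delta_n=\infty$.

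In case (b) it happens only for $\nu'=(\ell^m)$. By (iii), the only composition that is a weight of $L(\ell^m)$ is $w=(\ell^m)$, and it has multiplicity one. So $T(\nu)$ occurs exactly once in $C_\bullet$, in degree $n-m$. It cannot belong to a contractible summand, and so $\delta_n=m(N-1)$.

Consider case (c). If $\nu'$ is not $\ell$-restricted, then by (iii) every weight of $L(\nu')$ has an entry $\geqslant\ell$. So $T(\nu)$ does not occur in $C_d$ for $d<\ell-1$, and $\delta_n\geqslant\ell-1$. Now take $\nu'=(\ell+1,1^{n-\ell-1})$, which is allowed because $N>\ell$. By (iii), $L(\nu')$ is the tensor product of the $(n-\ell)$-th exterior power with the twisted standard module. The compositions among its weights are the rearrangements of $(\ell,1^{n-\ell})$ and of $(\ell+1,1^{n-\ell-1})$, each with multiplicity one. So $T(\nu)$ occurs $n-\ell+1$ times in $C_{\ell-1}$, occurs $n-\ell$ times in $C_\ell$, and occurs nowhere else. At least one copy survives in degree $\ell-1$ of the minimal resolution, and so $\delta_n=\ell-1$.

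In each case Theorem~\ref{thm-first} gives the stated degrees. If $\ell\geqslant3$ then $\Delta(\lambda)$ and $\Delta(2\lambda)$ are simple, and stability follows from Theorem~\ref{thm-simple}.
\end{proof}

\section{Failure of stability}\label{sec-failure}

In this final section $\k$ has characteristic $2$, the group is $\mathrm{SL}_N$ with $N\geqslant4$, and $V=\Lambda^2(\k^N)$. The dual of $\Tor_1^{A_n}(\t,\t)$ is the space of \emph{derivations}, that is, of linear maps $D\colon A_n\to\k$ with
\[
D(xy)=D(x)\varepsilon(y)+\varepsilon(x)D(y).
\]
So Theorem~\ref{thm-failure} is equivalent to the following.

\begin{prop}\label{prop-derivation}
For every $n\geqslant2$ there is a non-zero derivation of $A_n$ that vanishes on $A_{n-1}$.
\end{prop}

\subsection{The Schur category}

The objects of the \emph{Schur category} are compositions. The morphisms from $w$ to $w'$ have a basis indexed by the matrices of non-negative integers with column sums $w$ and row sums $w'$, and they compose by Schur's product rule. There is a full monoidal functor to $\mathrm{GL}_N$-modules that sends $w$ to $\Lambda^w$. It sends a matrix to the map that comultiplies each exterior power according to a column, permutes the pieces, and multiplies them according to the rows. Its kernel is spanned by the morphisms that factor through a composition with a part greater than $N$. See \cite[\S4]{BEEO} for all of this.

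Thus $A_n$ is a quotient of the endomorphism algebra $\widetilde A_n$ of $(2^n)$. We regard a basis element $z$ of $\widetilde A_n$ as a $2$-regular bipartite graph on $n+n$ vertices. Call $z$ a \emph{permutation} if all of its components are double edges. When $z$ is applied to $(e_1\wedge e_2)^{\otimes n}$, each longer cycle contributes two equal terms. So $\varepsilon(z)$ is $1$ if $z$ is a permutation and $0$ otherwise.

A basis morphism between $(2^n)$ and $w$, in either direction, can also be regarded as a graph with $n$ labelled edges, loops being allowed, whose vertices $v$ have degrees $w_v$. Given basis morphisms $x\colon w\to(2^n)$ and $y\colon(2^n)\to w$, draw both graphs on the same vertices, with the edges of $x$ red and those of $y$ blue. A \emph{transition system} $\pi$ consists of a bijection, at each vertex, between the red and the blue half-edges. It divides the edges into closed trails. It also gives a basis element $z(\pi)$ of $\widetilde A_n$, whose $(i,j)$ entry counts the transitions between red edge $i$ and blue edge $j$. Over the integers, Schur's rule says that
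\begin{equation}\label{eq-schur}
xy=2^{-l}\sum_\pi2^{t(\pi)}z(\pi),
\end{equation}
where $l$ is the total number of loops and $t(\pi)$ is the number of entries of $z(\pi)$ that equal $2$. To see this, split every strand into strands of thickness one. Doing so multiplies a basis morphism by the product of the factorials of its entries, and merging to $w$ and splitting again is the sum over all $\pi$.

\subsection{Counting Euler circuits}

Let $n\geqslant2$. Define $D\colon\widetilde A_n\to\k$ by setting $D(z)=1$ if the bipartite graph $z$ is connected, and $D(z)=0$ otherwise. Call $\pi$ an \emph{Euler system} if it has only one trail. Then $t(\pi)=0$, and so \eqref{eq-schur} gives
\begin{equation}\label{eq-euler}
D(xy)\equiv2^{-l}\cdot\#\{\text{Euler systems}\}\pmod2.
\end{equation}
The group $(\mathbb Z/2)^l$ acts on transition systems by exchanging the two ends of each loop. A non-trivial element can fix $\pi$ only if $\pi$ joins a red loop and a blue loop into a closed trail of length two. So the action on Euler systems is free, and \eqref{eq-euler} counts its orbits.

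\begin{lem}\label{lem-descends}
If some $w_v\geqslant5$, then $D(xy)=0$.
\end{lem}

\begin{proof}
Fix the transitions at all vertices other than $v$, in such a way that no closed trail is formed. The exchanges at those vertices act freely on these choices, and they preserve the number $c$ of ways to complete a choice to an Euler system. So it suffices to show that $2^{l_v+1}$ divides $c$, where $l_v$ is the number of loops at $v$.

The chosen transitions join the half-edges at $v$ in pairs. Say that there are $a$ red pairs, $a$ blue pairs and $b$ mixed pairs, so that $2a+b=w_v$ and $l_v\leqslant2a$. If $a=0$ then $c=(b-1)!$, which is even. If $a\geqslant1$ then
\[
c=2^{2a-1}\,a!\,(a-1)!\cdot2a(2a+1)\cdots(2a+b-1).
\]
Indeed, the red and blue pairs can be joined into one circuit in $2^{2a-1}a!(a-1)!$ ways, and each mixed pair in turn is then inserted into one of the existing transitions.

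It remains to see that $c/2^{2a-1}$ is divisible by $4$. If $a\geqslant3$ then $a!(a-1)!$ is divisible by $4$. If $a=2$ then $b\geqslant1$, and if $a=1$ then $b\geqslant3$, so in these cases the final product contains the factor $4$.
\end{proof}

\begin{lem}\label{lem-product}
If $w=(2^n)$ and neither $x$ nor $y$ is a permutation, then $D(xy)=0$.
\end{lem}

\begin{proof}
The hypothesis says that there are edges of both colours that are not loops. If some vertex carries loops of both colours, then there are no Euler systems. Otherwise we count orbits by fixing the transitions at every vertex that carries a loop, and summing over the two choices at every other vertex.

The four half-edges at a vertex can be paired in three ways. Two of these are the red-to-blue bijections, and the third pairs red with red and blue with blue. When pairings are fixed at all the other vertices, either none or two of the three produce a single trail. So modulo $2$ we may replace the sum over the first two pairings by the third, and we do this successively at every vertex without a loop. In the one system that remains, no trail contains non-loop edges of both colours. It therefore has at least two trails, and the count is even.
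\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-derivation}]
Since $N\geqslant4$, Lemma~\ref{lem-descends} shows that $D$ vanishes on the kernel of $\widetilde A_n\to A_n$. It therefore defines a functional on $A_n$, which is non-zero because it takes the value $1$ on a cycle of length $2n$.

We check the derivation rule on pairs of basis elements. If one of them is a permutation, the rule holds because $D$ vanishes on permutations and is unchanged by multiplication by them. If neither is a permutation, then both have augmentation zero and the rule is Lemma~\ref{lem-product}. Finally, $A_{n-1}$ is spanned by graphs that have a double edge as a component, and $D$ vanishes on these.
\end{proof}

\end{document}
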